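\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sharp uniqueness for discrete evolutions]
{A Short Proof of Sharp Uniqueness for Discrete Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp uniqueness theorem of Lyubarskii and
Malinnikova for evolutions generated by banded operators. It uses a Neumann
series and integration by parts in a Cauchy integral. The entries of the
operator need not commute, and decay is required in one direction only.
\end{abstract}

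\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:ev}
\partial_t\bu=A\bu,\qquad 0\le t\le T,
\end{equation}
for a sequence $\bu(t)=\{u_j(t)\}_{j\in\Z}$ of vectors in a space $X$. Here $A$
is a time-independent matrix with $2s+1$ diagonals, and its entries $A_{j,k}$
are uniformly bounded operators on $X$. Lyubarskii and Malinnikova
\cite[Theorem 4.1]{LM} proved the following for a Hilbert space $X$.

\medskip

{\em Let the entries of $A$ commute, and let $\|A_{j,j\pm s}^{-1}\|\le\delta^{-1}$.
If for some $\varepsilon>0$ an $l^2(X)$-valued solution of \eqref{eq:ev} obeys
\[
\|u_j(0)\|+\|u_j(T)\|\le C\left(\frac{eT\delta}{(2+\varepsilon)|k|}\right)^{|k|},
\qquad k=[j/s]\neq0,
\]
then it vanishes identically.}

\medskip

The basic examples are the Schr\"odinger and heat equations
$\partial_t\bu=\alpha\Delta_d\bu+V\bu$ on $\Z^d$, where $\Delta_d$ is the lattice
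Laplacian, $V$ is a bounded potential, and $X$ is a space of functions on
$\Z^{d-1}$. For $d>1$ the commutation hypothesis is a severe restriction on $V$.

Statements of this kind are discrete relatives of the dynamical Hardy uncertainty
principle, whose sharp form for continuous equations with potentials is due to
Escauriaza, Kenig, Ponce and Vega \cite{EKPV}; see the survey \cite{FBM}. The free
discrete equation was treated by complex analysis in \cite{FB,JLMP}. On $\Z$,
decay along one half-axis was shown to suffice for compactly supported potentials
in \cite{JLMP}, and for Jacobi operators whose coefficients approach constants
very rapidly in \cite{AT}. For time-dependent bounded potentials, which we do not
consider, non-sharp results were obtained by real-variable methods in
\cite{JLMP,FBV}.

The only earlier proof of the above theorem that we know is the one in \cite{LM}.
It estimates the generalized eigenvectors of $A^*$ and the decay of $\bu$ at
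intermediate times, and then uses indicators of entire functions to show that
$\bu(0)$ is orthogonal to these eigenvectors. It remains to prove that the
eigenvectors are complete. This is the longest step, an operator version of the
Shohat--Favard construction, and it is where the entries are required to commute.
Whether that requirement can be dropped was left open in \cite{LM}.

We use neither eigenvectors nor the growth theory of entire functions. The
observation is that $A$ becomes invertible once sequences are measured with the
weight $R^j$, for $R$ large. The sequences $A^{-n}\bu(t)$ are then repeated
primitives of $\bu(t)$ in time, and the decay condition makes them very small at
both ends of $[0,T]$. A function with such primitives has to vanish at $T/2$.
This argument gives more than the theorem of \cite{LM}: the entries need not
commute, $X$ may be any Banach space, and decay is needed only as $j\to+\infty$.
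In particular, it covers all bounded complex time-independent potentials on
$\Z^d$.

In Section 2 we invert $A$ and recall the example that shows the constant to be
sharp. Section 3 contains the statement about primitives. In Section 4 we combine
the two and apply the result to lattice equations.

\section{Preliminaries}

\subsection{Banded operators}
Let $X\ne\{0\}$ be a complex Banach space and $s\ge1$ an integer. For a sequence
$\bx=\{x_j\}_{j\in\Z}$ in $X$ we put
\begin{equation}\label{eq:A}
(A\bx)_j=\sum_{k=j-s}^{j+s}A_{j,k}x_k .
\end{equation}
Our standing assumption is that the operators $A_{j,j-s}$ are invertible and
that, for some $a,\delta>0$ and all $j,k$,
\begin{equation}\label{eq:entries}
\|A_{j,k}\|\le a,\qquad \|A_{j,j-s}^{-1}\|\le\delta^{-1}.
\end{equation}
Note that this forces $a\ge\delta$.

\subsection{Weighted spaces}\label{ss:weights}
For $R\ge1$ let $E_R$ be the Banach space of sequences with
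\[
\|\bx\|_R=\sup_{j\in\Z}R^{j}\|x_j\|<\infty .
\]
The exponent is $j$, not $|j|$, so these sequences may grow as $j\to-\infty$.
Operator norms on $E_R$ are also denoted by $\|\cdot\|_R$. The diagonal
$\bx\mapsto\{A_{j,j-m}x_{j-m}\}_j$ has norm at most $aR^m$, hence $A$ is bounded
on every $E_R$.

By a solution we mean a differentiable map $\bu:[0,T]\to E_1=l^\infty(X)$
satisfying \eqref{eq:ev}; this includes all $l^2(X)$-valued solutions. Thus
$\bu(t)=e^{tA}\bu(0)$. If $\bu(0)\in E_R$, the exponential series converges in
$E_R$ as well, and it has the same sum because either norm controls each
coordinate. In that case $\bu$ is a smooth $E_R$-valued solution of \eqref{eq:ev}.

\begin{lemma}\label{l:inv}
Let $b=2sa/\delta$. For every $R>b$ the operator $A$ is invertible on $E_R$, and
\begin{equation}\label{eq:inv}
\|A^{-1}\|_R\le\frac1{\delta R^s(1-b/R)} .
\end{equation}
The inverses corresponding to two values of $R$ agree on the intersection of the
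two spaces.
\end{lemma}

\begin{proof}
Write $A=L+K$, where $(L\bx)_j=A_{j,j-s}x_{j-s}$ and $K$ consists of the other
$2s$ diagonals. Then $(L^{-1}\bx)_j=A_{j+s,j}^{-1}x_{j+s}$, and
\[
\|L^{-1}\|_R\le\delta^{-1}R^{-s},\qquad \|K\|_R\le 2saR^{s-1}.
\]
So $\|L^{-1}K\|_R\le b/R<1$, and the Neumann series
$A^{-1}\bx=\sum_{m\ge0}(-L^{-1}K)^mL^{-1}\bx$ gives \eqref{eq:inv}. This series
converges in each coordinate, and its terms do not depend on $R$.
\end{proof}

\subsection{A model example}\label{ss:model}
The following example, taken from \cite[Section 2.3]{LM} up to normalization, is
needed only for sharpness. Let $X=\C$ and $(A\bx)_j=\delta(x_{j-s}+x_{j+s})$. The
modified Bessel functions satisfy $2I_k'=I_{k-1}+I_{k+1}$, so
\[
u_j(t)=I_k\bigl(\delta(2t-T)\bigr),\qquad k=[j/s],
\]
is a non-zero solution. The power series of $I_k$ gives
\[
|u_j(0)|=|u_j(T)|\le e^{\delta^2T^2/4}\,\frac{(\delta T/2)^{|k|}}{|k|!}
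\le C\left(\frac{eT\delta}{2|k|}\right)^{|k|},\qquad k\ne0 .
\]

\section{Functions with small primitives}

The next statement involves no operators. It is the place where the threshold
$T/2$ appears.

\begin{proposition}\label{p:prim}
Let $0<\sigma<T/2$. Let $f_0,f_1,\ldots:[0,T]\to X$ be continuous functions such
that
\begin{equation}\label{eq:ends}
f_n'=f_{n-1},\qquad \|f_n(0)\|,\ \|f_n(T)\|\le C\,\frac{\sigma^n}{n!},
\qquad n\ge1 .
\end{equation}
Then $f_0(T/2)=0$.
\end{proposition}

\begin{proof}
After composing with a linear functional we may assume that $X=\C$. Enlarge $C$
so that $|f_0|\le C$. Since $f_n(t)=f_n(0)+\int_0^tf_{n-1}$, induction gives
\begin{equation}\label{eq:inside}
|f_n(t)|\le C\,\frac{(\sigma+t)^n}{n!},\qquad 0\le t\le T .
\end{equation}
The Cauchy integral
\[
F(z)=\int_0^T\frac{f_0(t)}{z-t}\,dt
\]
is holomorphic outside $[0,T]$. Integrating by parts $N$ times, we find
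\begin{multline*}
F(z)=\sum_{n=1}^N(-1)^{n-1}(n-1)!
\left(\frac{f_n(T)}{(z-T)^n}-\frac{f_n(0)}{z^n}\right)\\
+(-1)^NN!\int_0^T\frac{f_N(t)}{(z-t)^{N+1}}\,dt .
\end{multline*}
Let $N\to\infty$. By \eqref{eq:ends}, the sum converges locally uniformly in the
strip $\sigma<\operatorname{Re}z<T-\sigma$ to a holomorphic function $G$. By
\eqref{eq:inside}, the last term tends to zero when
$|\operatorname{Im}z|>\sigma+T$. Hence $F=G$ at such points of the strip and, by
the identity theorem, throughout its upper and lower halves.

Consequently, for $x=T/2$ and all $y>0$,
\[
G(x-iy)-G(x+iy)=F(x-iy)-F(x+iy)=2i\int_0^T\frac{y\,f_0(t)}{(x-t)^2+y^2}\,dt .
\]
As $y\to0$, the left-hand side tends to $0$ because $G$ is continuous at $x$,
while the Poisson integral on the right tends to $2\pi if_0(x)$.
\end{proof}

\begin{remark}
The ingredients of this proof are classical. The two series that make up $G$ are
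Borel transforms of entire functions of type at most $\sigma$, centered at $0$
and $T$ (see \cite[Lecture 9]{L}), and the last step is the Stieltjes inversion
formula. The fact that discs of radius $\sigma$ about $0$ and $T$ are disjoint
plays the same role here as in the indicator arguments of \cite{JLMP,LM}.
\end{remark}

\section{The uniqueness theorem}

\subsection{Main result}
The theorem below contains \cite[Theorem 4.1]{LM}. By the example in
Section~\ref{ss:model}, it is false for $\varepsilon=0$.

\begin{theorem}\label{t:main}
Let $X$ be a Banach space, let $A$ satisfy \eqref{eq:A} and \eqref{eq:entries},
and let $\bu:[0,T]\to l^\infty(X)$ solve $\partial_t\bu=A\bu$. Assume that for
some $C,\varepsilon>0$
\begin{equation}\label{eq:decay}
\|u_j(t)\|\le C\left(\frac{eT\delta}{(2+\varepsilon)k}\right)^{k},
\qquad k=[j/s],\quad j\ge s,\quad t=0,T .
\end{equation}
Then $\bu\equiv0$.
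\end{theorem}

\begin{proof}
Put $\tau=T/(2+\varepsilon)$, and enlarge $C$ so that $\|\bu(t)\|_1\le C$ for
$t=0,T$. For these two values of $t$ and every $R\ge1$ we have
\begin{equation}\label{eq:norm}
\|\bu(t)\|_R\le CR^se^{\tau\delta R^s}.
\end{equation}
Indeed, $R^j\|u_j(t)\|\le CR^s$ when $j<s$. When $j\ge s$, \eqref{eq:decay} gives
$R^j\|u_j(t)\|\le CR^s(e\tau\delta R^s/k)^k$, and $(ey/k)^k\le e^y$ for all $y>0$.

By Section~\ref{ss:weights}, $\bu$ is therefore a smooth solution in every $E_R$.
Fix $j\in\Z$ and set
\[
f_n(t)=\bigl(A^{-n}\bu(t)\bigr)_j,\qquad n\ge0 .
\]
By Lemma~\ref{l:inv} these functions are the same for all $R>b$. Clearly
$f_0=u_j$, and \eqref{eq:ev} gives $f_n'=f_{n-1}$. From \eqref{eq:inv} and
\eqref{eq:norm} we get
\[
\|f_n(t)\|\le \frac{CR^{s-j}\,e^{\tau\delta R^s}}{(\delta R^s)^{n}(1-b/R)^{n}},
\qquad t=0,T,\quad R>b .
\]
For large $n$ choose $R=R_n$ so that $\tau\delta R_n^s=n$. Then
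\[
\|f_n(t)\|\le CR_n^{s-j}\left(1-\frac b{R_n}\right)^{-n}
\left(\frac{e\tau}{n}\right)^{n},\qquad t=0,T .
\]
Since $R_n\to\infty$, $R_n^{1/n}\to1$ and $(n!)^{1/n}\sim n/e$, it follows that
\[
\limsup_{n\to\infty}\bigl(n!\,\|f_n(t)\|\bigr)^{1/n}\le\tau<T/2,\qquad t=0,T .
\]
So \eqref{eq:ends} holds, with a new constant, for any $\sigma\in(\tau,T/2)$, and
Proposition~\ref{p:prim} yields $u_j(T/2)=0$. As $j$ was arbitrary,
$\bu(t)=e^{(t-T/2)A}\bu(T/2)=0$.
\end{proof}

\begin{remark}
Exponential weights with a parameter that is optimized at the end are a standard
device, going back to Carleman. In the present setting, the weights $B^{|j|}$ are
used in \cite[Lemma 3.1]{LM} to propagate decay in time, and the invariance of
weighted spaces under the flow is noted in \cite{AT}. The proof of
Lemma~\ref{l:inv} is an operator form of the backward recurrence applied to
stationary solutions in \cite[Section 4.4]{LM}.
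\end{remark}

\subsection{Equations on the lattice}
For a function $u$ on $\Z^d$ let $\Delta_du(n)=\sum_{|m-n|=1}(u(m)-u(n))$. In
dimension $d>1$, the results of \cite{LM} require either commuting entries, or
self-adjointness up to a constant factor together with extra decay in
$n_2,\dots,n_d$. Neither is needed now.

\begin{corollary}
Let $\alpha\in\C\setminus\{0\}$, let $V:\Z^d\to\C$ be bounded, and let
$u:[0,T]\to l^\infty(\Z^d)$ solve $\partial_tu=\alpha\Delta_du+Vu$. If for some
$C,\varepsilon>0$
\[
|u(0,n)|+|u(T,n)|\le C\left(\frac{e|\alpha|T}{(2+\varepsilon)n_1}\right)^{n_1}
\quad\text{for all }n\in\Z^d\text{ with }n_1\ge1,
\]
then $u\equiv0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} with $X=l^\infty(\Z^{d-1})$, $j=n_1$, $s=1$ and
$\delta=|\alpha|$. The entries are $A_{j,j\pm1}=\alpha I$ and
$A_{j,j}=\alpha(\Delta_{d-1}-2I)+V(j,\cdot)$, where $X=\C$ and $\Delta_0=0$ if
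$d=1$.
\end{proof}

\end{document}
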